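\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[round,numbers]{natbib}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\supp}{\underline}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}

\makeatletter
\def\unbfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}

\title{On Separating the Axiom Systems for Infinite Oriented Matroids with the Rational Plane}
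\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\unbfootnote{2020 \textit{Mathematics Subject Classification}. Primary 05B35; Secondary 52C40}
\unbfootnote{\textit{Keywords}. Infinite oriented matroids, signed circuit elimination, Farkas property}

\begin{abstract}
  How complicated must a matroid be to tell the axiom systems for infinite oriented matroids
  apart? Bowler, Hochst\"attler, and Kaspar proved that strong signed circuit elimination
  survives neither contraction nor duality, and that the Farkas axioms are strictly stronger
  than the orthogonality axioms. We give a short proof of both statements from one explicit
  example: the rational affine plane with two points at infinity. Elimination holds there
  because linear forms can be added, and it fails as soon as one of the two points is deleted.
\end{abstract}

\section{Introduction}
The infinite matroids of Higgs \citep{higgs} and of Bruhn et al.\ \citep{bruhn} have duals and
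minors, and they can be described by several equivalent axiom systems. Finite oriented matroids
enjoy the same features \citep{book}, so one may hope for a common generalization.
Hochst\"attler and Kaspar \citep{hk} took a first step by transferring the orthogonality axioms
to infinite matroids. Recently, Bowler, Hochst\"attler, and Kaspar \citep{bhk} compared these
axioms with the strong signed circuit elimination property (CE) and with an axiom system that
derives from the treatment of the Farkas Lemma by Bachem and Kern \citep{bk}. Their main result
is that the finite equivalences break down in two ways. We prove it in the following form; all
terms are defined in the sections below.

\begin{thm}\label{thm:main}
  There are an orthogonally oriented matroid $(M,\CC,\CC^*)$ of rank $3$ on a countable set and
  an element $p$ of $M$ such that the following hold for $N = M \setminus p$.
  \begin{enumerate}
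    \item The signatures $\CC$, $\CC^*$, and $\CC_N$ satisfy (CE), but $\CC^*_N$ does not. Thus
      (CE) passes neither from $M^*$ to its contraction $M^*/p = N^*$, nor from the finitary
      matroid $N$ to its dual.
    \item The classes of orthogonally oriented and of FP-oriented matroids are closed under
      duality and minors, and the first class contains the second. The inclusion is proper;
      in fact, no choice of signatures makes $M$ an FP-oriented matroid.
  \end{enumerate}
  Moreover, $M$ can be chosen to be uniform.
\end{thm}

The main work in \citep{bhk} lies in the first part. Its authors introduce \emph{neat} and
\emph{messy} sets of lines in $\RR^3$, establish cocircuit elimination for neat sets by case
distinctions about regions of the sphere, refute it for messy sets by density, and use two
recursions to obtain a neat set with a messy subset \citep[Section 4.3]{bhk}. From them we take
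the plan of deleting elements from a configuration of rank $3$ until a cocircuit needed for
elimination disappears. The simplification is to use a configuration that spans \emph{every}
plane of $\QQ^3$. Then every non-zero linear form gives a signed cocircuit, and elimination is
addition. Such a configuration can be written down directly, and the failure of (CE) after one
deletion comes down to the fact that a non-constant affine function takes negative values.
This example is not uniform. Uniformity plays no role in (1) and (2), but since the example of
\citep{bhk} has this feature, we recover it afterwards from Mazurkiewicz's classical
construction of a set meeting every line twice \citep{maz}.

Concerning the second part, Kaspar found an orientation of an infinite uniform matroid of
rank $2$ that violates the Farkas Lemma (see \citep[Section 5]{bj}), and the examples in
\citep[Section 5.4.3]{bhk} likewise examine particular orientations. We use the same rank $2$
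matroid and exclude all of its orientations at once by compactness. The closure properties and
the inclusion are routine. Our proofs of them follow \citep{hk,bhk}, except that the detour
through a painting property is omitted.

Section~\ref{sec:prelim} fixes notation and quotes the two standard facts about infinite
matroids on which we rely. Section~\ref{sec:orth} deals with orthogonality and minors.
Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:ce}
and~\ref{sec:fp}, respectively, and Section~\ref{sec:uniform} supplies the uniform variant.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Terminology}
We regard a \emph{signed subset} of a set $E$ as a map $X \colon E \to \{-1,0,1\}$ and write
$X^+ = X^{-1}(1)$ and $X^- = X^{-1}(-1)$. Its \emph{support} is $\supp{X} = X^+ \cup X^-$, and it
is \emph{positive} if $\supp{X} = X^+ \ne \emptyset$. We say that $Y$ \emph{conforms} to $X$ if
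$Y^+ \subseteq X^+$ and $Y^- \subseteq X^-$, and we let
$\sep(X,Y) = \{ v \mid X(v)Y(v) = -1 \}$. We call $X$ and $Y$ \emph{orthogonal}, written
$X \perp Y$, if the product $XY$ vanishes everywhere or takes both values $1$ and $-1$.
\emph{Reorienting} on $A \subseteq E$ means reversing all signs on $A$; this preserves
orthogonality. Every map $w \colon E \to \QQ$ yields a signed subset $\sgn w$.

A \emph{circuit signature} of a matroid consists of one pair of opposite signed subsets
supported by each circuit. A \emph{cocircuit signature} is a circuit signature of the dual. The
uniform matroid of rank $2$ on $\NN$ is denoted by $\UC_{2,\NN}$. Its circuits are the triples,
and its cocircuits are the sets $\NN \setminus i$.

\subsection{Infinite Matroids}
Matroids are understood in the sense of \citep{bruhn}. The following facts, which we also apply
to duals, are \citep[Lemmas 2.2 and 2.3]{bc}.

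\begin{lem}\label{lem:facts}
  Let $M$ be a matroid.
  \begin{enumerate}
    \item For distinct elements $u,v$ of a circuit $C$, some cocircuit meets $C$ in exactly
      $\{u,v\}$.
    \item For every circuit $C'$ of a minor $M/F \setminus G$, some circuit $C$ of $M$ satisfies
      $C' \subseteq C \subseteq C' \cup F$.
  \end{enumerate}
\end{lem}

Given a circuit signature $\CC$ and a cocircuit signature $\CC^*$ of $M$, and a minor
$N = M/F \setminus G$ with $F \cap G = \emptyset$, we define
\begin{align*}
  \CC_N &= \{ C|_{E(N)} \mid C \in \CC,\ \supp{C} \cap G = \emptyset,\
              \supp{C} \setminus F \text{ is a circuit of } N \},\\
  \CC^*_N &= \{ U|_{E(N)} \mid U \in \CC^*,\ \supp{U} \cap F = \emptyset,\
              \supp{U} \setminus G \text{ is a cocircuit of } N \}.
\end{align*}
By Lemma~\ref{lem:facts}(2), every circuit of $N$ supports a member of $\CC_N$, and every
cocircuit of $N$ supports a member of $\CC^*_N$.

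\section{Orthogonality Axioms}\label{sec:orth}
We begin with the weakest of the three notions, since it tells us which signatures belong to
the dual and to the minors of an oriented matroid.

\begin{defn}[\citep{hk,bhk}]
  Let $\CC$ and $\CC^*$ be a circuit and a cocircuit signature of a matroid $M$. The triple
  $(M,\CC,\CC^*)$ is \textbf{orthogonally oriented} if $C \perp U$ for all $C \in \CC$ and
  $U \in \CC^*$.
\end{defn}

\begin{prop}\label{prop:orth}
  If $(M,\CC,\CC^*)$ is orthogonally oriented, then so are its dual $(M^*,\CC^*,\CC)$ and each
  of its minors $(N,\CC_N,\CC^*_N)$. Moreover, each of $\CC$ and $\CC^*$ determines the other.
\end{prop}
\begin{proof}
  The statement about the dual is clear. Let $N = M/F \setminus G$. If $C \in \CC$ avoids $G$
  and $U \in \CC^*$ avoids $F$, then $CU$ vanishes outside $E(N)$. Hence all members of $\CC_N$
  are orthogonal to all members of $\CC^*_N$.

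  Now let $C$ be any signing of a circuit of $N$ that is orthogonal to all members of $\CC^*_N$.
  For distinct $u,v \in \supp{C}$, Lemma~\ref{lem:facts} provides $U \in \CC^*_N$ with
  $\supp{C} \cap \supp{U} = \{u,v\}$, and then $C(u)C(v) = -U(u)U(v)$. So $C$ is determined up
  to a global sign by its support and $\CC^*_N$. It follows that $\CC_N$ is a circuit signature
  and, for $N = M$, that $\CC^*$ determines $\CC$. The remaining statements are dual to these.
\end{proof}

\section{Circuit Axioms}\label{sec:ce}
In this section we prove Theorem~\ref{thm:main}(1). The property in question is the following
one from \citep[Section 4.1]{bhk}; it applies to cocircuit signatures via the dual matroid.

\begin{defn}
  A circuit signature $\CC$ has the \textbf{strong circuit elimination property} if the
  following holds.
  \begin{itemize}
    \item[(CE)] Suppose that $C \in \CC$ and $X \subseteq \supp{C}$, that for each $x \in X$ we
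      are given $C_x \in \CC$ with $\supp{C_x} \cap X = \{x\}$ and $x \in \sep(C,C_x)$, and that
      $f \in \supp{C}$ lies in none of the sets $\sep(C,C_x)$. Then some $D \in \CC$ satisfies
      \begin{equation}\label{eq:ce}
        f \in \supp{D}, \qquad
        D^+ \subseteq \Bigl( C^+ \cup \bigcup_{x \in X} C_x^+ \Bigr) \setminus X, \qquad
        D^- \subseteq \Bigl( C^- \cup \bigcup_{x \in X} C_x^- \Bigr) \setminus X.
      \end{equation}
  \end{itemize}
\end{defn}

\subsection{Elimination by Addition}
By a \emph{plane} we mean a two-dimensional linear subspace of $\QQ^3$. Let $E$ be a spanning
subset of $\QQ^3$, and let $M(E)$ be the matroid of linear independence on $E$. It has rank $3$,
so its circuits are finite. A \emph{dependence} is a finitely supported map
$d \colon E \to \QQ$ with $\sum_{v \in E} d(v)v = 0$. Each circuit is the support of a
dependence. The cocircuits are the sets $E \setminus H$, where $H$ is a plane spanned by elements
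of $E$, and $H$ is the kernel of a linear form. The dependence and the form are unique up to
scaling, so we obtain signatures
\begin{align*}
  \CC(E) &= \{ \sgn d \mid d \text{ is a dependence whose support is a circuit} \},\\
  \CC^*(E) &= \{ \sgn \varphi|_E \mid \varphi \ne 0 \text{ is a linear form whose kernel is
                 spanned by elements of } E \}.
\end{align*}
They are orthogonal because $\sum_{v \in E} d(v)\varphi(v) = 0$. If $P \subseteq E$ is spanning,
then they induce $\CC(P)$ and $\CC^*(P)$ on the restriction $M(P)$. This is obvious for the
circuits and follows for the cocircuits from Proposition~\ref{prop:orth}.

\begin{lem}\label{lem:add}
  The signature $\CC(E)$ satisfies (CE). If every plane is spanned by elements of $E$, then
  $\CC^*(E)$ satisfies (CE) as well.
\end{lem}
\begin{proof}
  Let $C$, $X$, $(C_x \mid x \in X)$, and $f$ be as in (CE). Write $C = \sgn w$ and
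  $C_x = \sgn w_x$, where $w$ and the $w_x$ are dependences in the first case and linear forms
  in the second. The set $X$ is finite: in the first case it lies in a circuit, and in the
  second it is linearly independent, as $w_x$ vanishes on $X \setminus x$ but not at $x$. Since
  $x \in \sep(C,C_x)$, we may scale each $w_x$ by a positive factor so that $w_x(x) = -w(x)$. Let
  \[
    s = w + \sum_{x \in X} w_x .
  \]
  Then $s$ vanishes on $X$. We have $s(f) \ne 0$, since $w(f) \ne 0$ and no summand has the
  opposite sign at $f$. Wherever $s$ is non-zero, some summand has the same sign as $s$. Hence
  $D = \sgn s$ satisfies \eqref{eq:ce}. In the second case, $s$ is a non-zero linear form, so
  $\sgn s \in \CC^*(E)$ and we are done.

  In the first case, we finish with the usual argument for conformal decomposition
  \citep{rock}. Among the dependences $d$ such that $d(f) \ne 0$ and $\sgn d$ conforms to
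  $\sgn s$, take one with smallest support. Then $\sgn d$ satisfies \eqref{eq:ce}. If its support
  is not a circuit, it properly contains the support of a non-zero dependence. Subtracting a
  multiple of $d$ from the latter gives a dependence $d' \ne 0$ that is supported within the
  support of $d$ and has $d'(f) = 0$. Let $t$ be a ratio $d(v)/d'(v)$ of least absolute value,
  where $d'(v) \ne 0$. Then $d - td'$ contradicts the choice of $d$. Thus $\sgn d \in \CC(E)$.
\end{proof}

\subsection{Deleting a Point at Infinity}
We write $x,y,z$ for the coordinate forms on $\QQ^3$.

\begin{exmp}\label{exmp:plane}
  Let
  \[
    e = (1,0,0), \qquad p = (1,1,0), \qquad E = (\QQ^2 \times \{1\}) \cup \{e,p\}, \qquad
    P = E \setminus p,
  \]
  and put $M = M(E)$ and $N = M \setminus p = M(P)$. The plane $z = 0$ is spanned by $e$ and $p$.
  Every other plane meets $\QQ^2 \times \{1\}$ in an affine line and is spanned by two points of
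  that line. By Lemma~\ref{lem:add}, the signatures $\CC(E)$, $\CC^*(E)$, and $\CC(P)$ all
  satisfy (CE).

  The only plane not spanned by elements of $P$ is $z = 0$. So $\CC^*(P)$ consists of the sign
  patterns on $P$ of the forms $ax + by + cz$ with $(a,b) \ne (0,0)$. Two of its members are
  \[
    U_1 = \sgn(z + x) \qquad \text{and} \qquad U_2 = \sgn(z - x).
  \]
  They have opposite signs at $e$, and both are positive at $(0,t,1)$ for every $t \in \QQ$.
  If (CE) held, then applying it with $C = U_1$, $X = \{e\}$, $C_e = U_2$, and $f = (0,0,1)$
  would give $D = \sgn(ax + by + cz) \in \CC^*(P)$ with $D(e) = 0$ and $D(0,t,1) \ge 0$ for all
  $t$. The first condition says that $a = 0$, so $b \ne 0$. The second says that $bt + c \ge 0$
  for all $t \in \QQ$, which is impossible. Hence $\CC^*(P)$ does not satisfy (CE).
\end{exmp}

This proves Theorem~\ref{thm:main}(1). The contradiction did not use $f \in \supp{D}$, so even
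weak elimination fails in $\CC^*(P)$.

\section{Axioms Based on the Farkas Property}\label{sec:fp}
We turn to Theorem~\ref{thm:main}(2). The definition below is that of
\citep[Section 5.1]{bhk}.

\begin{defn}
  A pair $\SC,\TC$ of sets of signed subsets of $E$ has the \textbf{Farkas property} (FP) if,
  for each $v \in E$, exactly one of $\SC$ and $\TC$ has a positive member whose support
  contains $v$. A matroid $M$ with a circuit signature $\CC$ and a cocircuit signature $\CC^*$
  is \textbf{FP-oriented} if, for every minor $N$, every reorientation of the pair
  $\CC_N,\CC^*_N$ has (FP). We call $M$ \textbf{FP-orientable} if such signatures exist.
\end{defn}

\subsection{Minors of FP-Oriented Matroids}
\begin{prop}\label{prop:fp}
  If $(M,\CC,\CC^*)$ is FP-oriented, then it is orthogonally oriented, and its dual and all of
  its minors are FP-oriented.
\end{prop}
\begin{proof}
  Suppose that $C \in \CC$ and $U \in \CC^*$ are not orthogonal. Then their supports meet, and
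  after negating $U$ if necessary, they agree on the intersection. Reorienting on $C^- \cup U^-$
  makes both positive, which violates (FP) at any common element.

  The definition is symmetric under duality. Finally, let $N = M/F \setminus G$ and
  $N' = N/F' \setminus G' = M/(F \cup F') \setminus (G \cup G')$. A member of $(\CC_N)_{N'}$ is
  the restriction of a member of $\CC$ that avoids $G \cup G'$, so
  $(\CC_N)_{N'} \subseteq \CC_{N'}$. Both sets are circuit signatures of $N'$ by
  Proposition~\ref{prop:orth}, so they are equal. Dually, $(\CC^*_N)_{N'} = \CC^*_{N'}$. Hence
  the conditions required of $N$ are among those that hold for $M$.
\end{proof}

\subsection{A Matroid without an FP-Orientation}
\begin{prop}\label{prop:line}
  The matroid $\UC_{2,\NN}$ is not FP-orientable.
\end{prop}
\begin{proof}
  Suppose that it has an FP-orientation, which is orthogonal by Proposition~\ref{prop:fp}. For
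  each $i \in \NN$, choose a signed cocircuit $U_i$ with support $\NN \setminus i$. Some
  subsequence of $(U_i)$ converges pointwise. The limit has no zeros, so after a reorientation we
  may assume that it is constantly $1$. Thus every finite set is contained in some $U_i^+$. By
  orthogonality, there is no positive circuit.

  By (FP), every element therefore lies in a positive cocircuit. Take a positive cocircuit, say
  with support $\NN \setminus a$, and a positive cocircuit containing $a$, say with support
  $\NN \setminus b$. Then $a \ne b$. Choose $i$ with $a,b \in U_i^+$, and let $C$ be the signed
  circuit on $\{a,b,i\}$ with $C(i) = -1$. Orthogonality to the two positive cocircuits forces
  $C(b) = C(a) = 1$. But then $C$ is not orthogonal to $U_i$.
\end{proof}

The matroid $M$ of Example~\ref{exmp:plane} is orthogonally oriented, and its restriction to
$\{ (n,0,1) \mid n \in \NN \}$ is isomorphic to $\UC_{2,\NN}$. By Propositions~\ref{prop:fp}
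and~\ref{prop:line}, it is not FP-orientable. Together with Propositions~\ref{prop:orth}
and~\ref{prop:fp}, this proves Theorem~\ref{thm:main}(2).

\begin{rem}
  Proposition~\ref{prop:line} is needed only to exclude \emph{all} signatures of $M$. That the
  pair $\CC(E),\CC^*(E)$ itself violates (FP) at $e$ is immediate. Applying $z$ to a non-negative
  dependence shows that it is supported within the independent set $\{e,p\}$, so there is no
  positive circuit. A form that is non-negative on $\QQ^2 \times \{1\}$ is a multiple of $z$, so
  no positive cocircuit contains $e$.
\end{rem}

\section{A Uniform Variant}\label{sec:uniform}
Only the last sentence of Theorem~\ref{thm:main} remains. We thin out
Example~\ref{exmp:plane} by a countable version of the construction in \citep{maz}.

\begin{exmp}
  Keep $e$ and $p$ as before, and let
  $K = \{ (u,v,1) \in \QQ^3 \mid |u| < 1 \text{ or } |v| < 1 \}$. Every plane other than $z = 0$
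  contains infinitely many points of $K$. Start with $S = \{e,p\}$ and run through the countably
  many planes $H$. As long as $H$ contains fewer than two points of $S$, add to $S$ a point of
  $H \cap K$ that lies in no plane spanned by two points of $S$. This is possible because there
  are finitely many such planes, and each differs from $H$ and so contains at most one point of
  $H \cap K$. The resulting set $E' \subseteq K \cup \{e,p\}$ has no dependent triple and contains
  exactly two points of every plane. Hence $M(E')$ is an infinite uniform matroid of rank $3$.
  With $P' = E' \setminus p$, Lemma~\ref{lem:add} gives (CE) for $\CC(E')$, $\CC^*(E')$, and
  $\CC(P')$.

  The planes $z = \pm x$ avoid $p$, so $\sgn(z + x)$ and $\sgn(z - x)$ belong to $\CC^*(P')$.
  For each integer $t \ne 0$, the plane $y = tz$ contains $e$ but not $p$. Its second point in
  $E'$ is therefore of the form $(u_t,t,1)$ with $|u_t| < 1$, and both cocircuits are positive
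  there. The plane $z = 0$ is not spanned by elements of $P'$. As in Example~\ref{exmp:plane},
  eliminating $e$ would thus require a form $by + cz$ with $b \ne 0$ and $bt + c \ge 0$ for all
  integers $t \ne 0$. So $\CC^*(P')$ does not satisfy (CE). Finally, $M(E')/e$ is isomorphic to
  $\UC_{2,\NN}$, so $M(E')$ is not FP-orientable by Propositions~\ref{prop:fp}
  and~\ref{prop:line}.
\end{exmp}

The proof of Theorem~\ref{thm:main} is now complete.

\end{document}
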